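\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\vv}{\mathbf v}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Db}{\mathbb D}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Lifespan and uniqueness for 2D water waves]{A universal lifespan bound and uniqueness for 2D water waves with or without gravity}
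\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study 2D water waves with gravity $g\ge0$, allowing corners and cusps. We prove that solutions live for a time at least $c\Hc^{-1/2}$, where $c$ is universal and $\Hc$ is a single homogeneous energy weighted by the Taylor coefficient. This energy is dominated by the one in Agrawal's uniform in gravity theorem and has one derivative less. When $g=0$ the domain need not be flat at infinity. We also prove uniqueness for every $g\ge0$, with no approximability assumption, and convergence in the zero gravity limit. Finally, every solution in Agrawal's general class has bounded $\Hc$. Hence solutions are unique in that whole class, and $\Hc(0)<\infty$ is necessary for one to exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study an inviscid, incompressible and irrotational fluid of unit density in a moving domain $\Omega(t)\subset\mathbb C$. There is no bottom and no surface tension, and gravity is $-ig$ with $g\ge0$. The equations are
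\begin{equation}\label{euler}
\begin{gathered}
u_t+(u\cdot\nabla)u=-ig-\nabla P,\quad \operatorname{div}u=\operatorname{curl}u=0\quad\text{in }\Omega(t),\\
P=0\ \text{ on }\pa\Omega(t),\qquad \pa\Omega(t)\text{ moves with the fluid}.
\end{gathered}
\end{equation}

Local wellposedness in Sobolev spaces goes back to Nalimov \cite{Na} for small data and to Wu \cite{Wu97} for large data. Geometric energy estimates were found by Christodoulou and Lindblad \cite{CL}, and the required regularity was lowered in \cite{ABZ,HIT,AIT,IPTT}, among other works. These results use a positive lower bound on the Taylor coefficient $-\pa P/\pa n$. Such a bound fails at an angled crest. Kinsey and Wu \cite{KW} and Wu \cite{Wu19} developed a theory that allows crests; see \cite{Ag20} for their rigidity and \cite{CEG} for crests whose angle changes.

When $g=0$ the lower bound also fails at infinity. Agrawal \cite{Ag} treated both degeneracies together. Let $Z$ and $Z_t$ be the interface and the velocity in conformal coordinates. Wu's formula gives $-\pa P/\pa n=A_g/|Z_{,\alpha}|$, where
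\[
A_g(\alpha)=g+\frac1{2\pi}\int\Big|\frac{Z_t(\alpha)-Z_t(\alpha')}{\alpha-\alpha'}\Big|^2d\alpha'.
\]
For asymptotically flat data and every $g\ge0$, Agrawal proved existence for a time $T\gtrsim\Ec(0)^{-1/2}$. His energy $\Ec$ is at the level $1/Z_{,\alpha}\in \dot H^2$, $Z_t\in \dot H^{5/2}$, with weights. For $g>0$ he proved uniqueness among solutions that are limits of smooth ones, and showed that these continue while
\[
B=\Big\|\frac{\ov Z_{t,\alpha}}{Z_{,\alpha}}\Big\|_{L^\infty\cap\dot H^{1/2}}+\big(\|Z_{t,\alpha}\|_2+\sqrt g\big)\Big\|\pa_\alpha\frac1{Z_{,\alpha}}\Big\|_2
\]
stays bounded. He left open uniqueness for $g=0$, and uniqueness in his general class of solutions \cite[Definition 4.3]{Ag}, even when $\Ec$ is bounded.

We answer both questions, and we replace $\Ec$ by
\[
\Hc=\Big\|\frac{\ov Z_{t,\alpha}}{Z_{,\alpha}}\Big\|_{\dot H^{1/2}}^2+\int A_g\Big|\pa_\alpha\frac1{Z_{,\alpha}}\Big|^2d\alpha .
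\]

\begin{thm}[Informal]
Let $g\ge0$ and $\Hc(0)<\infty$. If $g>0$ assume that the data is asymptotically flat, and if $g=0$ assume only that the pressure is bounded. Then \eqref{euler} has a unique solution with bounded $\Hc$ for a time $T\gtrsim\Hc(0)^{-1/2}$. If the maximal time $T^*$ is finite, then $\Hc(t)\gtrsim(T^*-t)^{-2}$.

Conversely, for all $g\ge0$, every solution in the general class of \cite{Ag} has bounded $\Hc$. It is therefore determined by its data.
\end{thm}

The precise statements are Theorems \ref{main} and \ref{flat}. We point out some features.
\begin{enumerate}
\item We have $\Hc\ls B^2\ls\Ec$, and the lifespan bound is invariant under both scalings of the equation. The velocity need not be Lipschitz. For $g=1$ and interfaces without crests, $\Hc$ is at the regularity of \cite{HIT}. The paper \cite{AIT} goes lower, but neither result is uniform in $g$.

\item The weight $A_g$ stays inside the integral, whereas $B$ and $\Ec$ use its upper bound $g+\|Z_{t,\alpha}\|_2^2$. This matters for small $g$, even for analytic data. Take $\ov Z_t=(\alpha-i)^{-1}$, $1/Z_{,\alpha}=1+\frac\delta2(\alpha-\delta^{-1/2}-i\delta)^{-1}$ and $g\le\delta\le1$. Then $\Ec\gtrsim B^2\gtrsim1/\delta$, while $\Hc\ls1$.

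\item For $g=0$ the interface need not decay. With the same velocity, $\Hc$ is finite for $1/Z_{,\alpha}=(1-e^{-i\alpha})^{1-\nu}$, $0<\nu<\frac12$, which is a periodic row of crests. It is also finite for $1/Z_{,\alpha}=(1+i\alpha)^{1-\nu}$, $0<\nu<2$, which is asymptotic to a sector of opening $\nu\pi$.

\item The lifespan bound is sharp up to the constant (Remark \ref{sharp}).
\end{enumerate}

\medskip
\textbf{The key estimates.}
In the lower half plane the pressure equals $|y|\,\|\vv\|^2$, where $\vv$ is holomorphic with values in a Hilbert space. Norms weighted by $A_g$ thus become unweighted Hardy space norms. Together with the positivity of the Green function this gives
\[
|D_tP|\ls\sqrt{\Hc}\,P\quad\text{throughout the fluid}.
\]
This takes the place of Agrawal's boundary estimate $|D_tA_g|\ls BA_g$.

The energy does not control $\|\nabla u\|_\infty$. However, its two parts are stretched by the flow at the same rate. One bounded weight therefore removes all the dangerous terms, in the spirit of the modified energies of \cite{HIT,AIT}.

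For uniqueness we localize the distance functional of Ifrim, Pineau, Tataru and Taylor \cite{IPTT} to a length scale set by the pressure, and take the supremum over locations. Different locations interact only through the difference of the pressures, which we bound by the maximum principle.

In \S\ref{s2} we set up the equations and in \S\ref{s3} we state the results. The a priori estimate is proved in \S\ref{s4} and the other results in \S\ref{s5}.

\section{Notation, preliminaries and equations of motion}\label{s2}

Constants in $\ls$, $\approx$ and $O(\cdot)$ are universal. Constants written $C$ may depend on the data or the solution. We work in $P_-=\{\zeta=x+iy:y<0\}$. We write $\pa=\frac12(\pa_x-i\pa_y)$, and a prime for complex derivatives. The symbol $\iint$ is the integral over $P_-$, so $\iint\pa f=-\frac i2\int_\Rb f$. The Hardy space, scalar or Hilbert space valued, is $\Hb^2$, and $\Hb^2_1=\{f:f,f'\in\Hb^2\}$. Put
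\[
G(\zeta,\eta)=\frac1{2\pi}\log\frac{|\zeta-\bar\eta|}{|\zeta-\eta|},\qquad K(\zeta,\alpha)=\frac{|y|}{\pi|\zeta-\alpha|^2}.
\]
We write $G[h]$ for the Green potential, $K[f]$ for the Poisson integral, and $K^*[h](\alpha)=\iint K(\cdot,\alpha)h$. We often use that $G[h]\le\phi$ whenever $\phi\ge0$ and $-\Delta\phi\ge h\ge0$.

A \emph{state} with gravity $g$ is a pair of holomorphic functions $(\Psi,U)$ on $P_-$ such that $\Psi'\ne0$ and $N:=\sup 2G[|U'|^2]<\infty$. The last condition says that $U\in BMOA$. Here $\Psi$ is the conformal map and $U=\bar u\circ\Psi$. As in \cite{Wu19,Ag}, $\Psi$ need not be injective. The pressure $\Pf=P\circ\Psi$ is
\begin{equation}\label{press}
\Pf(\zeta)=g|y|+2G[|U'|^2](\zeta)=g|y|+\tfrac12K\big[|U-U(\zeta)|^2\big](\zeta).
\end{equation}
Thus $\Pf=|y|A$, where
\[
A=\|\vv\|^2,\qquad \vv(\zeta)=\Big(\sqrt g,\ \frac{U(\cdot)-U(\zeta)}{\cdot-\zeta}\Big)\in\mathbb C\oplus L^2\Big(\Rb,\frac{d\alpha}{2\pi}\Big).
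\]
The function $\vv$ is holomorphic, so $\pa A=\langle\vv',\vv\rangle$ and $\Delta A=4\|\vv'\|^2$. On $\Rb$ we have $A=A_g$, and $A-g$ is the local Dirichlet integral of \cite{RS}. We use Dyachenko's variable $R=1/\Psi'$ \cite{Dy}, and set
\[
F=RU',\quad \mu=R\ov{U'},\quad a=RA,\quad \gamma=|R|\sqrt A,\quad s=\frac{\gamma^2}{|y|}=\frac{|a|^2}{\Pf},\quad Q=R\,\pa(R\,\pa\Pf).
\]
In the physical variable $z=\Psi$ we have $F=\pa_z\bar u$ and $Q=\pa_z^2P$. On $\Rb$, $|a|$ is the Taylor coefficient. The energy is
\[
\Hc=2\iint|F'|^2+Y^2,\qquad Y^2=\|R'\vv\|_{\Hb^2}^2=\sup_{y<0}\int A|R'|^2dx .
\]
A state is \emph{flat} if $U,R-1\in\Hb^2_1$. Then $A-g\ls\|U'\|_2^2$ by Hardy's inequality. A flat state is \emph{regular} if $g>0$, $1/R$ is bounded, and all derivatives of $U$ and $R$ lie in $\Hb^2$. A state is \emph{admissible} if it is flat or if $g=0$.

For time dependent states put
\[
b=R(\ov U-\Psi_t),\qquad \beta=\im b,\qquad \kappa=\beta/y,\qquad D_t=\pa_t+b\,\pa+\bar b\,\bar\pa .
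\]
A \emph{path} is a solution of $\dot\zeta=b$, that is, a particle trajectory.

\begin{dfn}\label{sol}
A \emph{solution} on $[0,T]$ is a family of states, locally Lipschitz on $P_-\times[0,T]$ and with $N$ bounded, such that for a.e.\ $t$
\begin{enumerate}
\item $D_tU=ig-2R\,\pa\Pf$;
\item $\beta$ extends continuously to $\ov{P_-}$, vanishes on $\Rb$, and is $o(|\zeta|^2)$ at infinity.
\end{enumerate}
It is \emph{flat} if moreover $U$ and $R-1$ are bounded in $\Hb_1^2$ and $\Psi_t\to0$ at infinity. \emph{For $g>0$ we consider only flat solutions.} A flat solution is \emph{regular} if its states are regular and $U,R-1\in C^1_tH^k$ for all $k$.
\end{dfn}

Every solution in the sense of \cite[Definition 4.3]{Ag} is a flat solution. We use two symmetries.
\begin{itemize}
\item[(S1)] For real $\lambda\neq0$, $(\Psi,\lambda U)(\lambda t)$ is a solution with gravity $\lambda^2g$ and energy $\lambda^2\Hc$.
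\item[(S2)] If $g=0$, a \emph{reparametrization} $\zeta\mapsto p(t)\zeta+x_0(t)$, with $p>0$ and $x_0$ real and Lipschitz, preserves solutions and $\Hc$.
\end{itemize}
If $g>0$, a reparametrization replaces $g$ by $gp(t)$ in \eqref{press}.

\section{Main results}\label{s3}

\begin{thm}\label{apriori}
There is a universal $c>0$ such that every regular solution satisfies $\Hc(t)\le2\Hc(0)$ for $0\le t\le c\,\Hc(0)^{-1/2}$. During this time $\Pf$ and $|a|$ change by a factor of at most $2$ along each path.
\end{thm}

\begin{thm}\label{main}
There are universal $c_0,C_0>0$ with the following property. Let $g\ge0$, let the data be admissible with $\Hc(0)<\infty$, and let $T=c_0\Hc(0)^{-1/2}$.
\begin{enumerate}
\item There is a solution on $[0,T]$ with $\Hc(t)\le C_0\Hc(0)$. Along each path $\Pf$ and $|a|$ change by a factor of at most $2$.
\item On any time interval, two solutions with this data and bounded $\Hc$ agree up to reparametrization. If both are flat, they are equal.
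\item If $g>0$ and $\Ec(0)<\infty$, then $\Ec$ is bounded on $[0,T]$.
\item Suppose that $g=0$, the data is flat and $U(0)\not\equiv0$. Then the solutions with the same data and gravity $g_n\to0$ converge to the solution in \textup{(1)}, locally uniformly on $P_-\times[0,T)$. Here all solutions are parametrized so that $-i$ is a constant path.
\end{enumerate}
\end{thm}

Restarting at time $t$ shows that a finite maximal time $T^*$ forces
\[
\Hc(t)\ge c_0^2\,(T^*-t)^{-2}\qquad\text{for all }t<T^*.
\]

\begin{thm}\label{flat}
Let $g\ge0$. Every flat solution on $[0,T]$ satisfies $\sup_{[0,T]}\Hc<\infty$. Consequently there is at most one flat solution with given data. For $g>0$, flat data admits a local solution if and only if $\Hc(0)<\infty$.
\end{thm}

In particular, the zero gravity solution of \cite{Ag} is unique and agrees with ours. For $g=0$ we do not claim that flat data stays flat on the longer interval of Theorem \ref{main}.

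\begin{rmk}\label{sharp}
The pinching argument of \cite[Theorem 3.7]{Ag} shows that the lifespan is sharp. Let $g=0$, $0<\nu<\frac12$ and
\[
\Psi=\frac{(i\zeta)^\nu-1}{(i\zeta)^\nu+1},\qquad U=\frac{1-i\zeta}{1+i\zeta}.
\]
This is a lens whose tips $\pm1$ have velocities $\mp1$. Here $A=2|\zeta-i|^{-2}$, $\Hc<\infty$, and $a\to0$ at both tips. By uniqueness the solution stays symmetric. Since $\Psi'\ne0$, particles on the axis keep their order. On any $[0,T']\subset[0,T^*)$ their accelerations are at most $C|a(0)|$, by Theorem \ref{main}(1) and \eqref{pt}. If $T^*>1$, particles near the two tips would therefore cross. So $T^*\le1$, and (S1) gives data of any positive energy with $T^*\approx\Hc(0)^{-1/2}$.
\end{rmk}

\section{Proof of the a priori estimate}\label{s4}

\subsection{Some useful identities}

Define $X(r)^2=\int_{y=-r}\|R\vv'\|^2dx$ and $X=\sup_rX(r)$, and put
\[
W(\zeta)=\sup_{|\eta-\zeta|\le|y|/2}\big(\|R'\vv\|+\|R\vv'\|\big)(\eta),\qquad W_*(r)=\sup_{|y|\ge r}W,\qquad \Gc=Y+\sup|y|^{1/2}W .
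\]

\noindent a) The equation $\Delta\Pf=-2|U'|^2$ reads
\begin{equation}\label{id1}
|U'|^2=A_y+2y\|\vv'\|^2 .
\end{equation}
Since $A_y\le2\|\vv\|\|\vv'\|$, it follows that
\begin{equation}\label{pt}
A_y\ge0,\quad |y|\|\vv'\|\le\|\vv\|,\quad |y||\nabla\Pf|\le3\Pf,\quad |U'|^2\le2\|\vv\|\|\vv'\|,\quad |F|^2\le2s .
\end{equation}
In particular $|\nabla P|\le3|a|$, and either $\Pf>0$ or $\Pf\equiv0$. The second components of $\vv(\zeta)$ and $\vv'(\zeta)$ are Hardy functions whose values at $\zeta$ are $U'(\zeta)$ and $U''(\zeta)/2$. This and $\gamma=\|R\vv\|$ give
\begin{equation}\label{grad}
|y|^{1/2}|F'|+|\nabla\gamma|+\gamma|\nabla\log R|+\gamma|\nabla\log A|\ls W .
\end{equation}

\noindent b) Applying $\pa$ to \eqref{id1}, with $\pa_y=i(\pa-\bar\pa)$, gives
\begin{equation}\label{id2}
i\pa^2A=U''\ov{U'}+2i\|\vv'\|^2-2y\langle\vv'',\vv'\rangle .
\end{equation}
Its imaginary part is $(3+y\pa_y)\|\vv'\|^2=\re(iU''\ov{U'})+\frac12A_{xx}$. Multiply by $|R|^2$, integrate in $x$, integrate the last term by parts and use \eqref{pt}. For flat states we get
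\begin{equation}\label{id3}
(3+r\pa_r)X(r)^2=\re\int_{y=-r}i|R|^2U''\ov{U'}\,dx+O\big(X(r)Y\big).
\end{equation}
For regular states this also holds at $r=0$.

\noindent c) Since $\pa|y|=i/2$,
\begin{equation}\label{Q}
Q=Q_1+iR^2\pa A,\qquad Q_1=\tfrac i2RR'A+|y|R\langle(R\vv')',\vv\rangle .
\end{equation}
Cauchy's estimates and \eqref{pt} give $|y|\|(R\vv')'\|+|y|\|R\vv''\|\ls W$ and $|\mu R'U'|\le2W^2$. Hence, by \eqref{id2},
\begin{equation}\label{Qest}
|Q|+|Q_1|\ls\gamma W,\qquad \pa(iR^2\pa A)=\mu F'+O(W^2).
\end{equation}

\noindent d) For a solution, in the local coordinate $z=\Psi$, we have $[\pa_z,D_t]=F\pa_{\bar z}$ and $\pa_z\pa_{\bar z}P=-\frac12|F|^2$. Therefore $D_tF=-2Q$, and $\pa_z\pa_{\bar z}D_tP=D_t\pa_z\pa_{\bar z}P+2\re(\bar FQ)$. This gives, in distributions,
\begin{equation}\label{phys}
D_t\pa_zF=-2\pa_zQ,\qquad \Delta D_t\Pf=16|R|^{-2}\re(\bar FQ).
\end{equation}
For holomorphic $f$ we have $D_tf'=\pa D_tf-f'\pa b$. As $D_t\Psi=\ov U$, we find
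\begin{gather}
\bar\pa b=\mu,\qquad D_t\log R=\pa b=\bar\mu+2i\pa\beta,\qquad \Delta\beta=4\im m,\quad m:=R'\ov{U'},\label{b}\\
D_tR'=|R|^2U''+2iR\,\pa^2\beta,\qquad D_tU'=-\frac{2Q}R-U'\pa b,\qquad D_tF'=-2\pa Q-F'\pa b .\label{evo}
\end{gather}

\subsection{Quantities controlled by the energy}

\begin{lem}\label{hardy}
For every state,
\[
\Gc+\|W_*\|_{L^2(0,\infty)}+\|W\|_{L^4(P_-)}\ls X+Y,\qquad \iint|R'U'|^2+y^2|R'U''|^2\ls Y^2 .
\]
Moreover $\iint_{y<-r}|RU''|^2\ls\sup_{r'\ge r}X(r')^2$ for $r>0$.
\end{lem}
\begin{proof}
A function $\phi\in\Hb^2$ has the form $\int_0^\infty e^{-il\zeta}\hat\phi(l)\,dl$. So $\sup_x\|\phi\|$ is at most the Laplace transform of $\|\hat\phi\|$ at $|y|$. The Laplace transform is bounded on $L^2(0,\infty)$, which bounds $W_*$. Since $W_*$ is nonincreasing, it also bounds $\Gc$. Subharmonicity gives $\int W^2dx\ls X^2+Y^2$ on each horizontal line, and the $L^4$ bound follows.

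Let $\Phi$ lie in the Hardy space of $P_-\times P_-$. Then $\Phi(\zeta,\zeta)$ has transform $\int_0^l\hat\Phi(l-l',l')\,dl'$. Cauchy--Schwarz and Plancherel give
\[
\iint|\Phi(\zeta,\zeta)|^2+y^2|(\pa_\eta\Phi)(\zeta,\zeta)|^2\ls\|\Phi\|^2 .
\]
Apply this to $R'(\zeta)\frac{U(\eta)-U(\zeta)}{\eta-\zeta}$, and to $R(\zeta)\pa_\zeta\frac{U(\eta)-U(\zeta)}{\eta-\zeta}$ translated by $-ir$ in both variables.
\end{proof}

\begin{lem}\label{conv}
Consider states with $(\Psi_n,U_n)\to(\Psi,U)$ locally uniformly, $\Psi'\ne0$ and $g_n\to g$. Suppose that $\Gc_n\le C$ and that $\limsup(\Pf_n-g_n|y|)\le C$ at each point. Then $(\Psi,U)$ is a state, and $\Pf_n\to\Pf$ locally uniformly with all derivatives.
\end{lem}
\begin{proof}
By \eqref{pt} and interior estimates, any subsequence has a further subsequence with a limit $\Pf_\infty$. By Fatou's lemma $\Pf\le\Pf_\infty\le g|y|+C$, so $\Pf_\infty-\Pf$ is bounded and harmonic. We may assume $\Pf_\infty>0$. The limit $\gamma_\infty$ is bounded on bounded sets by \eqref{grad}, and $A_\infty$ increases towards $\Rb$. So $|R|=\gamma_\infty/\sqrt{A_\infty}$ is bounded on bounded sets, and $R$ has nonzero vertical limits a.e. Then $\Pf_\infty=|y|\gamma_\infty^2/|R|^2$ has vertical limit $0$ a.e. Hence $\Pf_\infty=\Pf$.
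\end{proof}

\begin{lem}\label{approx}
An admissible state with $0<\Hc<\infty$ is a locally uniform limit of states with $g_n\to g$, $N_n\le N$ and $\Hc_n\ls\Hc$, of the following kind.
\begin{enumerate}
\item If $g>0$, they are its translates by $-i/n$, which are regular, and $g_n=g$.
\item If $g=0$, then $g_n>0$, and $U_n,R_n,1/R_n$ are holomorphic near $\ov{P_-}\cup\{\infty\}$.
\end{enumerate}
Every admissible state satisfies $X^2\ls\Hc$.
\end{lem}
\begin{proof}
Downward translations contract $\Hb^2$. Applied in both variables of $R'\vv$, this proves (1).

For (2) let $\varphi(\zeta)=\zeta/(1+i\delta\zeta)-i\delta$. It maps $P_-$ onto a disc of radius $1/(2\delta)$ centered at $\zeta_\delta=-i(\delta+1/(2\delta))$, and $|\varphi'|\le1$, $|\varphi''|\le2\delta|\varphi'|$. Put $U_\delta=U\circ\varphi$ and $R_\delta=R\circ\varphi$. Then $G[|U_\delta'|^2]\le G[|U'|^2]\circ\varphi$, so $N_\delta\le N$. The map $\varphi$ is a composition of automorphisms of $P_-$ and downward translations, so $\phi\mapsto\sqrt{\varphi'}\,\phi\circ\varphi$ contracts $\Hb^2$. Also $\frac{\varphi(\eta)-\varphi(\zeta)}{\eta-\zeta}=\sqrt{\varphi'(\eta)\varphi'(\zeta)}$. Hence $Y_\delta\le Y$ at zero gravity. Since $F_\delta=\varphi'F\circ\varphi$, Poincar\'e's inequality on the disc gives
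\[
\iint|F_\delta'|^2\ls\iint|F'|^2+|F(\zeta_\delta)|^2 .
\]
We claim that $\liminf_{y\to-\infty}|F(iy)|=0$. Otherwise $|R'/R|=|R'U'|/|F|=o(1/|y|)$ on the axis, by Lemma \ref{hardy}. Then $|R|\le|y|^{o(1)}$, while $|U'|\le C/|y|$ by \eqref{pt}, a contradiction. Now choose $\delta_n\to0$ with $F(\zeta_{\delta_n})\to0$, and then $g_n\to0$ with $g_n\|R_{\delta_n}'\|_2^2\to0$.

For the approximating states use \eqref{id3} at $r=0$, together with $|R|^2U''\ov{U'}=\bar F(F'-R'U')$ and $\int i\bar FF'=2\iint|F'|^2$. This gives $3X_n^2\le\Hc_n+O(X_nY_n)$, so $X_n^2\ls\Hc_n$. Lemma \ref{conv} and Fatou's lemma carry the bound to the limit. Finally, if $\Hc=0$ then $F\equiv0$, so $U$ is constant and $X=0$.
\end{proof}

Thus $X+Y$ may be replaced by $\sqrt\Hc$ in Lemma \ref{hardy}. From now on $\ep$ is a small universal constant. The first bound below is a form of the 3G inequality \cite{CFZ}.

\begin{lem}\label{green}
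For admissible states,
\begin{enumerate}
\item $G[AW^2]\ls\Hc\,\Pf$ and $G[W^2]\ls\Hc|y|$;
\item $2G[|U'|^2/A]\le|y|\log(A/g)$ if $g>0$;
\item $G[1_{s\ge1}|R|^{-2}]\ls(1+\Hc)\Pf$ if $\Gc\ls\ep$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix $\zeta$ and let $\eta=x'-ir$. We have $\int G(\zeta,\eta)dx'=\min(r,|y|)$, which gives the second bound. Since $G(\zeta,\eta)\le r|y|/(\pi|\zeta-\eta|^2)$ and $|\zeta-\alpha|^2\le2|\eta-\alpha|^2+2|\zeta-\eta|^2$,
\[
G(\zeta,\eta)\frac{K(\eta,\alpha)}{K(\zeta,\alpha)}\le\frac{2r}{|y|}G(\zeta,\eta)+2rK(\eta,\alpha).
\]
So $\int G(\zeta,\eta)h(\eta)dx'\le4rh(\zeta)$ for every positive harmonic $h$. The function $h(\eta)=gr+\frac12K[|U-U(\zeta)|^2](\eta)$ majorizes $\Pf$ and equals it at $\zeta$. Hence $\int G(\zeta,\eta)A(\eta)dx'\le4\Pf(\zeta)$. Multiply by $W_*(r)^2$ and integrate in $r$.

(2) By \eqref{id1}, $-\Delta\big(|y|\log(A/g)\big)=2|U'|^2/A+|y||\nabla\log A|^2$.

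(3) Since $|a|^2=\|R\vv\otimes\vv\|^2$, we have $\Delta|a|^2\ls AW^2$. Put $\phi=\Pf|a|^2/(\Pf+|a|^2)\le\Pf$. The chain rule and $\Delta\Pf\le0$ give
\[
-\Delta\phi+\Delta|a|^2\ge\frac{2\Pf s^2}{(1+s)^3}|\nabla\log s|^2 .
\]
Where $s\ge1$ we have $|\nabla\log s|\approx1/|y|$ by \eqref{grad}. There the right side is comparable to $\Pf/(sy^2)=|R|^{-2}$. Now use (1).
\end{proof}

The natural length scale of the fluid is $\rho=(\Pf+|a|^2)^{1/2}$. In conformal coordinates it is $\ell=|R|\rho=\gamma(|y|+\gamma^2)^{1/2}$. Let
\[
V_k(\zeta_0)=\{\zeta\in P_-:|\zeta-\zeta_0|\le k\ell(\zeta_0)\}.
\]

\begin{lem}\label{chart}
Suppose that $\Pf>0$, $\Gc\ls\ep$, $k\ge1$ and $k\ep$ is small. Denote values at $\zeta_0$ by a subscript $0$. On $V_k(\zeta_0)$,
\[
R/R_0,\ A/A_0=1+O(k\ep),\qquad (3k)^{-1}\le\rho/\rho_0\le3k,\qquad |U-U_0|\ls k\rho_0 .
\]
In particular $\Psi$ is injective there, and is $O(k\ep)$ close in relative $C^1$ norm to a similarity. Every $\zeta$ lies in $V_1(\zeta^*)$ for some $\zeta^*$ with $s(\zeta^*)\le1$. Also $|F|\ls\log(2+s)$.
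\end{lem}
\begin{proof}
Join $\zeta_0$ to $\zeta$ by going down a distance $|\zeta-\zeta_0|$, then across, then up. Since $\ell_0\ge\gamma_0^2$, along this curve
\[
\int|y|^{-1/2}|d\zeta|\ls|\zeta-\zeta_0|\,(|y_0|+|\zeta-\zeta_0|)^{-1/2}\le k\gamma_0 .
\]
Now \eqref{grad} gives first $\gamma/\gamma_0=1+O(k\ep)$ on the curve, and then the bounds for $R$ and $A$. The next two follow from $\rho^2=A(|y|+\gamma^2)$ and $|U'|^2\le2A/|y|$.

As $\gamma(\zeta-ih)\le\gamma(\zeta)+O(\ep\sqrt h)$, the intermediate value theorem gives $\zeta^*$ with $\zeta=\zeta^*+i\gamma(\zeta^*)^2$. Then $s(\zeta^*)\le1$, so $|F(\zeta^*)|\le\sqrt2$. Integrate $|y||F'|\ls\ep$ from $\zeta^*$ to $\zeta$ to get the last bound.
\end{proof}

\subsection{Material derivatives}

Call a solution \emph{controlled} if $\Gc$ is bounded and $\Hc\in L^1(0,T)$. This holds when $\Hc$ is bounded.

\begin{lem}\label{kin}
For a solution with $Y<\infty$,
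\[
\|\nabla^2\beta\|_{L^2(P_-)}+|y||\nabla^2\beta|+|y||\nabla\kappa|\ls Y,\qquad \pa b=\bar\mu+\kappa+O(Y).
\]
For a flat solution, $\beta=-4G[\im m]$ and $|b|+|\kappa|\le C$.
\end{lem}
\begin{proof}
By Lemma \ref{hardy} and Cauchy's estimates, $\|m\|_{L^2}+|y||m|+y^2|\nabla m|\ls Y$. Extend $4\im m$ oddly and solve Poisson's equation in the plane. This gives an odd solution with Hessian in $L^2$ and growth $o(|\zeta|^2)$. By reflection and Liouville's theorem it differs from $\beta$ by a multiple of $y$. This and interior estimates give the bounds on $\nabla^2\beta$.

Next, $y\beta_y-\beta=\int_0^yy'\beta_{yy}\,dy'$, so $\beta_y=\kappa+O(Y)$. Hence $\kappa(\zeta+|y|)-\kappa(\zeta)=O(Y)$. So $\beta_x$ is $O(Y)$ on average over this segment, and therefore pointwise. The bounds on $\nabla\kappa$ and $\pa b$ follow.

In the flat case $R\Psi_t$ tends to $0$, and its imaginary part on $\Rb$ is $\im(R\ov U)\in H^1$. So it is bounded in $\Hb_1^2$, and $|b|\le C$. Finally $G[|m|]^2\le G[|R'|^2]G[|U'|^2]\le C\min(1,y^2)$, and the maximum principle identifies $\beta$.
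\end{proof}

Let $d$ be the hyperbolic distance from $-i$. Since $|y|(|F'|+|\nabla\kappa|)\ls\Gc$, a controlled solution satisfies
\begin{equation}\label{growth}
|\nabla b|+|\kappa|+|F|\le C(1+d),\qquad |b|\le C(1+|\zeta|)\log(2+|\zeta|).
\end{equation}
Here $C$ depends only on bounds for $\Gc$, $b(-i)$ and $F(-i)$. So paths exist on all of $[0,T]$, and those that meet a given compact subset of $P_-$ stay in another one.

\begin{lem}\label{DtP}
For a controlled solution,
\begin{equation}\label{lam}
|D_t\Pf|\ls\big(\Hc\,\Pf\,(\Pf-g|y|)\big)^{1/2}\le\sqrt\Hc\,\Pf .
\end{equation}
If $\Pf>0$, then
\begin{equation}\label{Dta}
D_t\log A=-\kappa+O(\sqrt\Hc),\qquad D_t\log a=\bar\mu+O(\sqrt\Hc).
\end{equation}
If $g>0$, then
\begin{equation}\label{logA}
\kappa^2\ls\Hc\log(A/g),\qquad \big|D_t\big(1+\log(A/g)\big)^{1/2}\big|\ls\sqrt\Hc .
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{conv}, $\Pf$ is continuous in $t$. Let $h=16|R|^{-2}\re(\bar FQ)$. By \eqref{Qest}, $|h|\ls|U'|\sqrt AW$. So Cauchy--Schwarz and Lemma \ref{green} show that $G[|h|]$ obeys the bound in \eqref{lam}. It remains to prove that $D_t\Pf+G[h]=0$.

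This distribution is harmonic in $\zeta$ by \eqref{phys}. Let $\Theta$ be a mollification of it in $(x,t)$. Write
\[
D_t\Pf=\pa_t(\Pf-g|y|)+\pa_x(\Pf\re b)-\Pf\re b_x+\kappa\,y\Pf_y .
\]
As $y\to0$, both $\Pf$ and $y\Pf_y$ tend to $0$ boundedly a.e. Meanwhile $b$, $b_x$ and $\kappa$ stay bounded in $L^2_{loc}(dx\,dt)$. This follows from Lemma \ref{kin} and the trace theorem, because $\nabla^2\beta$ and $F'$ are in $L^2(P_-\times[0,T])$. So $\Theta$ vanishes on $\Rb$. It grows at most polynomially, so it is a harmonic polynomial, odd in $y$. In the cone $|x|\le|y|$ it is $o(|y|)$. Indeed $|\nabla(\Pf-g|y|)|\le3N/|y|$, $b$ satisfies \eqref{growth}, $g\beta$ is bounded, and $|G[h]|\ls(\Hc N\Pf)^{1/2}$. Hence $\Theta=0$.

Now \eqref{Dta} follows from $D_t\log|y|=\kappa$, \eqref{b} and Lemma \ref{kin}. For $g>0$ we have $\beta^2\le16\,G[W^2]\,G[|U'|^2/A]$, so Lemma \ref{green} gives \eqref{logA}.
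\end{proof}

\begin{lem}\label{err}
For a regular solution we have, on $\Rb$,
\[
D_tR'=\bar RF'-(2\mu+\bar\mu)R'+R\,\mathsf e,\qquad \|\gamma\,\mathsf e\|_{L^2(\Rb)}\ls\Hc .
\]
\end{lem}
\begin{proof}
On $\Rb$ we have $\kappa=\beta_y=4K^*[\im m]$ and $2i\pa^2\beta=\kappa_x-2i\im m$. So \eqref{evo} gives the formula, with
\[
\mathsf e=\kappa_x+2\re m=\im\big(4\pa_xK^*[m]+2im\big).
\]
Let $n=\bar\pa m=R'\ov{U''}$, and take the Fourier transform in $x$, with dual variable $l$. Then $\hat n=\frac i2(l+\pa_y)\hat m$ and $\widehat{K^*[m]}=\int_{-\infty}^0e^{|l|y}\hat m\,dy$. Integrating by parts in $y$,
\[
4il\,\widehat{K^*[m]}+2i\hat m|_{y=0}=\int_{-\infty}^0(4+8l_+|y|)\,e^{|l|y}\,\hat n\,dy .
\]
The multiplier $l_+|y|e^{|l|y}$ has kernel $|y|/(2\pi(|y|-ix)^2)$. Therefore $|\mathsf e|\le8K^*[|R'U''|]$.

Put $W_\sharp(r)=r^{-1}\int_0^rW_*$. By \eqref{grad}, $|\gamma(\alpha)-\gamma(\zeta)|\ls|\zeta-\alpha|W_\sharp(|\zeta-\alpha|)$. Also $\gamma|R'U''|\le W|RU''|$. Hence
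\[
|\gamma\,\mathsf e|(\alpha)\ls K^*\big[W|RU''|\big](\alpha)+\iint\frac{W_\sharp(|\zeta-\alpha|)}{|\zeta-\alpha|}\,|yR'U''| .
\]
Young's inequality on each line $y=-r$ gives
\[
\|\gamma\,\mathsf e\|_2\ls\int_0^\infty W_*(r)\|RU''\|_{L^2_x}\,dr+\int_0^\infty\Big(W_\sharp(r)+\int_r^\infty W_\sharp(r')\frac{dr'}{r'}\Big)\|rR'U''\|_{L^2_x}\,dr .
\]
This is $O(\Hc)$ by Hardy's inequalities and Lemma \ref{hardy}.
\end{proof}

\subsection{Closing the energy estimate}\label{closing}

We prove Theorem \ref{apriori}. By (S1) and continuity, it suffices to work on a short universal time interval on which $\Hc\le\ep^2$.

The map $\eta\mapsto\eta+i\gamma(\eta)^2$ has imaginary part $|\im\eta|(s-1)$. On $\{s\le1\}$ its differential is $I+O(\ep)$, by \eqref{grad}. It preserves vertical lines, so it maps $\{s\le1\}$ diffeomorphically onto $\ov{P_-}$. Let $\zeta\mapsto\zeta^*$ be its inverse, and define
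\[
J(\zeta)=|a(\zeta)|/|a(\zeta^*)| .
\]
We claim that
\begin{equation}\label{J}
J=1+O(\ep),\qquad \gamma|\nabla J|\ls W(\zeta)+W(\zeta^*),\qquad D_t\log J=\re\mu+O(1).
\end{equation}
The first two bounds follow from Lemma \ref{chart} and \eqref{grad}. For the third let $\zeta(t)$ be a path. Write $h=\gamma(\zeta^*)^2\le|\im\zeta^*|$ and $\dot\zeta^*=b(\zeta^*)+\nu$. Differentiating $\zeta=\zeta^*+ih$ gives
\[
(I+O(\ep))\nu=b(\zeta)-b(\zeta^*)-i(D_t\gamma^2)(\zeta^*).
\]
Since $|\mu(\zeta^*)|\le\sqrt2$ and $\gamma^2=|Ra|$, we have $(D_t\gamma^2)(\zeta^*)=h\kappa(\zeta^*)+O(h)$. On the segment from $\zeta^*$ to $\zeta$, Lemma \ref{kin} and $|y||F'|\ls\ep$ give
\[
b_y=i\kappa(\zeta^*)+O\big(1+\log(\im\zeta^*/y)\big).
\]
So $b(\zeta)-b(\zeta^*)=ih\kappa(\zeta^*)+O(h)$, and $\nu=O(h)$. Since $h|\nabla\log a|(\zeta^*)\ls\ep$, \eqref{Dta} gives $\frac d{dt}\log|a(\zeta^*)|=O(1)$. This proves \eqref{J}. Together with \eqref{lam}, it also proves the assertion of the theorem about $\Pf$ and $|a|$.

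Now consider
\[
\Hc_J=\int_\Rb J^4A|R'|^2+2\iint J^4|F'|^2=(1+O(\ep))\Hc .
\]
On $\Rb$ we have $b_x=\kappa+2\re\mu$, so $D_t\log(J^4A)+b_x=6\re\mu+O(1)$. By Lemma \ref{err}, $D_t|R'|^2$ contains the opposite term $-6\re\mu\,|R'|^2$. Hence
\[
\frac d{dt}\int_\Rb J^4A|R'|^2=2\re\int_\Rb J^4ARR'\ov{F'}+O(\Hc).
\]
The measure $|F'|^2dx\,dy$ is $|\pa_zF|^2$ times physical area, and the flow preserves area. So \eqref{phys} and \eqref{J} give
\[
\frac d{dt}\,2\iint J^4|F'|^2=8\iint J^4\re\mu\,|F'|^2-8\re\iint J^4\ov{F'}\,\pa Q+O(\Hc).
\]
By \eqref{Qest}, $\pa Q=\pa Q_1+\mu F'+O(W^2)$, so the terms with $\mu$ cancel again. Integrate $\pa Q_1$ by parts. The interior errors are
\[
O\Big(\iint|F'|\,W(\zeta)\big(W(\zeta)+W(\zeta^*)\big)\Big)=O(\Hc^{3/2})
\]
by Lemma \ref{hardy}. By \eqref{Q}, the boundary term is $-2\re\int_\Rb J^4ARR'\ov{F'}$. Adding the two identities gives $\frac d{dt}\Hc_J\ls\Hc_J$, and the theorem follows. \qed

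\section{Proof of the main results}\label{s5}

\subsection{Existence}

We need the following facts about regular solutions. They are Theorems 3.1 and 4.7, Lemma 4.6, and estimates 1, 6 and 7 of \S4.3 in \cite{Ag}; the local existence is due to Wu \cite{Wu97}.

\begin{prop}[\cite{Ag}]\label{cited}
Regular data has a regular solution on a maximal time interval. There are energies $E_a$ and $E$, with $B^2\ls E_a\ls E\ls\Ec$, such that
\[
\dot E_a\ls BE_a,\qquad \dot E\ls E_a^{1/2}E,\qquad \|A\|_\infty^{1/2}\|RF'\|_{L^2(\Rb)}\ls E_a .
\]
If $E$ is bounded on a finite interval $[0,T)$, the solution extends past $T$. In that case $\Ec$ is bounded in terms of $\sup E$, $g$, $T$ and $\|U'(0)\|_2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, parts (1), (3) and (4)]
If $\Hc(0)=0$, a uniform translation or rest is a solution. Otherwise we use (S1) to make the energy a small universal constant, so that $T\approx1$ and \S\ref{closing} applies.

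\textbf{Step 1: regular solutions live until time $T$.} In this step $C$ depends only on $g$ and the initial $\Hb^2_1$ norms. By \eqref{logA}, $A+|\kappa|\le C$. By Theorem \ref{apriori}, $|R|\le|a|/g\le C$ and $\|R'\|_2^2\le\Hc/g\le C$. On $\Rb$ we have $D_tU'=-b_xU'-ia_x$, with $\|a_x\|_2\le C$ by \eqref{grad}. Using \eqref{J} and $b_x=\kappa+2\re\mu$, we get
\[
\frac d{dt}\int_\Rb J^2|U'|^2\le C\big(1+\|U'\|_2^2\big).
\]
So $\|U'\|_2\le C$. Next, on $\Rb$,
\[
U_t=-bU'-ig(R-1)-i(A-g)R,\qquad R_t=-bR'+R(b_x-\mu),
\]
and $\|b\|_{H^1}+\|A-g\|_2\le C\|U\|_{H^1}$. Gronwall's inequality gives $\|U\|_{H^1}+\|R-1\|_{H^1}\le C$.

Since $|RF'|\ls|y|^{-1/2}\|RF'\|_2$, Proposition \ref{cited} gives $|y||F'|\ls\min(1,E_as^{-1/2})$. Integrating from $\zeta^*$ to $\zeta$, we get $\|F\|_\infty\ls\log(2+E_a)$. Thus $B\le C\log(2+E_a)$. So $E_a$, $E$ and $\Ec$ are bounded in terms of $C$ and $\Ec(0)$, and the solution reaches time $T$.

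\textbf{Step 2: $g>0$.} Solve with the data of Lemma \ref{approx}(1). The bounds of Step 1, and hence \eqref{growth}, are uniform in $n$. By Definition \ref{sol}(1) and \eqref{b}, the material derivatives of $U_n$, $\log R_n$ and $\Psi_n$ are locally bounded. Integrating along paths, these functions are locally bounded and locally Lipschitz, uniformly in $n$.

Pass to a locally uniformly convergent subsequence. Then $b_n$ converges weak-$*$ in $L^\infty_{loc}$, the paths converge, and the pressures converge by Lemma \ref{conv}. So the limit satisfies Definition \ref{sol}(1). It inherits $|\beta|\le C|y|(1+d)$, which gives Definition \ref{sol}(2). It also inherits the $\Hb_1^2$ bounds on $U$, $R-1$ and $R\Psi_t$, so it is flat. Fatou's lemma and Theorem \ref{apriori} give (1). Since $\Ec_n(0)\le\Ec(0)$, Step 1 also gives (3).

\textbf{Step 3: $g=0$.} Take the states of Lemma \ref{approx}(2), and let $\lambda_n=R_n(\infty)$ and $c_n=U_n(\infty)$. The state $(\lambda_n\Psi_n,\bar\lambda_n(U_n-c_n))$ with gravity $\hat g=|\lambda_n|^2g_n$ is regular and has energy $\Hc_n$. Let $(\hat\Psi,\hat U)$ be its solution, and put
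\[
\Psi_n=\lambda_n^{-1}\big(\hat\Psi+\tfrac i2\hat gt^2\big)+\bar c_nt,\qquad U_n=\bar\lambda_n^{-1}(\hat U-i\hat gt)+c_n .
\]
Then $D_tU_n=-2R_n\pa\Pf_n$, where $\Pf_n=h_n+2G[|U_n'|^2]$ and $h_n=g_n|y|$. This transformation does not change $b$, $\Hc$ or $A/g=\Pf_n/h_n$.

At $t=0$, each point satisfies either $\Pf_n\le2N$ or $\Pf_n\le2h_n$. By Theorem \ref{apriori} and \eqref{logA}, it follows that $\Pf_n\ls N+h_n$ at all times. On the path starting at $-i$, the ratio $\Pf_n/h_n$ tends to infinity at $t=0$. By \eqref{logA} it does so uniformly in $t$, so $h_n\to0$ on this path.

Reparametrize so that this path is constant. Then $h_n=g_n(t)|y|$ with $g_n(t)\to0$, and $b_n(-i)=0$. Also $|F_n(-i)|^2\le2s_n(-i)\le C$ by Theorem \ref{apriori}. So \eqref{growth} is uniform, Lemma \ref{conv} applies, and we pass to the limit as in Step 2. The limit is a solution with $g=0$ that satisfies (1).

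The same argument, without the initial transformation, applies to the solutions in (4). Every subsequential limit is a solution with $g=0$ and bounded $\Hc$. So (4) follows from (2).
\end{proof}

\subsection{Uniqueness}

The next proposition contains Theorem \ref{main}(2).

\begin{prop}\label{uniq}
Two controlled solutions with the same gravity and data agree up to reparametrization. If both are flat, they are equal.
\end{prop}

\begin{proof}
If $\Pf(0)\equiv0$, then $\Pf\equiv0$ by \eqref{lam}. So $U$ is constant, $b$ is a real affine function of $\zeta$, and the motion is a translation. Assume therefore that $\Pf>0$. Index the solutions by $j=1,2$ and put $\Kc=1+\Hc_1+\Hc_2$. Fix a large universal $L$, and take $\ep\ll1/L$. By (S1) we may assume $\Gc_j\le\ep$. It suffices to treat a time interval on which $\int\Kc\,dt\le\ep$.

\textbf{Step 1: common charts.} Call $\xi\in P_-$ a \emph{marker} if $s(\xi,0)\le4$. Let $\rho_\xi=\rho(\xi,0)$, let $\xi_j(t)$ be its path in solution $j$, and let $z_j=\Psi_j(\xi_j)$. By Lemma \ref{DtP} and $|F|^2\le2s$, the quantities $\Pf,a,s,\rho$ change by factors $1+O(\ep)$ along these paths. For the same reason, every point with $s_j\le2$ lies on the path of a marker. Since $|\nabla P|\le3|a|$,
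\[
|z_1-z_2|+|\dot z_1-\dot z_2|\ls\ep\rho_\xi .
\]
Let $\Db^k_\xi$ be the disc with center $z_1$ and radius $k\rho_\xi$, and put $\Omega_j=\Db^{10}_\xi\cap\Psi_j(V_{11}(\xi_j))$. By Lemma \ref{chart}, the velocity $u_j$ and the pressure $P_j$ are functions on $\Omega_j$. The boundary of $\Omega_j$ inside the disc is empty or a Lipschitz graph of small slope. Extend $P_j$ by zero. Then
\begin{equation}\label{loc}
|u_j-\dot z_1|\ls\rho_\xi,\qquad P_j\ls\rho_\xi^2\approx P_j(z_1),\qquad |\nabla P_j|\ls|a(\xi,0)|\le\rho_\xi .
\end{equation}
Also $\nabla P_j=-i\bar a_j(1+O(\ep s_j^{-1/2}))$ by \eqref{grad}. So near the respective boundaries, $\nabla P_1$ and $\nabla P_2$ make an angle $O(\ep)$ with one fixed unit vector $\mathbf n$.

These charts are compatible. Suppose that $V_{11}(\xi_j)$ meets $V_{11}(\xi'_j)$ for one $j$ at time $t$. Then $\rho_{\xi'}\approx\rho_\xi$ and $\xi_j'\in V_{k}(\xi_j)$ with $k$ universal. In either solution $l$, as long as $\xi_l'\in V_L(\xi_l)$, the two particles have relative speed $O(L\rho_\xi)$. Argue by continuity, backward to time $0$ and then forward. This gives $\xi'_l\in V_{2k}(\xi_l)$ at time $t$ for both $l$. If $L$ is large, both charts then lie in $V_L(\xi_l)$, where $\Psi_l$ is injective.

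So the local maps $\Psi_2^{-1}\circ\Psi_1$ fit together into a holomorphic map $\Phi$ from an open subset of $P_-$ to $P_-$. Put $\tilde U=U_2\circ\Phi$ and $\tilde\Pf=\Pf_2\circ\Phi$. Extended by zero, $\tilde\Pf$ is continuous on $P_-$.

\textbf{Step 2: the distance.} Let $w=u_1-u_2$ and $q=P_1-P_2$. Let $\chi$ be a standard cutoff, equal to $1$ on $\Db^4_\xi$ and supported in $\Db^5_\xi$. Define
\[
\mathsf d=\tfrac12|w|^21_{\Omega_1\cap\Omega_2}+P_11_{\Omega_1\setminus\Omega_2}+P_21_{\Omega_2\setminus\Omega_1},\qquad \Dc(t)=\sup_\xi\rho_\xi^{-4}\int\chi\,\mathsf d .
\]
Integrals in a chart are taken with respect to physical area. We have $\Dc\ls1$ and $\Dc(0)=0$. By Lemma \ref{chart}, each point of $\Db^5_\xi\cap\Omega_j$ lies in $\Db^2_{\xi'}$ for a compatible chart $\xi'$. A covering argument gives $\int_{\Db^5_\xi}\mathsf d\ls\rho_\xi^4\Dc$.

To differentiate, replace $1_{\Omega_j}$ by $\theta_j=\theta(P_j/\tau)$. Here $\theta$ is smooth and increases from $0$ to $1$ on $[1,2]$. Let $D_t^j=\pa_t+u_j\cdot\nabla$. By \eqref{lam}, $D^j_t\theta_j\to0$ in $L^1$ as $\tau\to0$, and $P_j\nabla\theta_j\to0$ as well. We use
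\[
D_t^1w=-w\cdot\nabla u_2-\nabla q,\qquad D_t^1\theta_2=D_t^2\theta_2+w\cdot\nabla\theta_2,\qquad \operatorname{div}w=0 .
\]
Up to terms that tend to $0$ in $L^1_t$,
\begin{align*}
\frac d{dt}\int\tfrac12\chi\theta_1\theta_2|w|^2&=\int\theta_1\theta_2\Big(\tfrac12|w|^2D_t^1\chi-\chi w\cdot(w\cdot\nabla u_2+\nabla q)\Big)+\int\tfrac12\chi\theta_1|w|^2\,w\cdot\nabla\theta_2,\\
\frac d{dt}\int\chi\theta_1(1-\theta_2)P_1&=\int\theta_1(1-\theta_2)D_t^1(\chi P_1)+\int\theta_1\theta_2\,w\cdot\nabla(\chi P_1),\\
\frac d{dt}\int\chi\theta_2(1-\theta_1)P_2&=\int\theta_2(1-\theta_1)D_t^2(\chi P_2)-\int\theta_1\theta_2\,w\cdot\nabla(\chi P_2).
\end{align*}
The pressure gradients cancel in the sum, leaving $\int\theta_1\theta_2\,q\,w\cdot\nabla\chi$. For small $\tau$ we have $\theta_1|\nabla\theta_2|\le2\,\mathbf n\cdot\nabla(\theta_1\theta_2)$. So, after an integration by parts, the cubic term is at most $\int\theta_1\theta_2|\nabla(\chi|w|^3)|$. Moreover $|D_t^j\chi|\ls1$.

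The terms $|\nabla u_j||w|^2$ are treated as in Yudovich's argument \cite{Yu}. We have $|\nabla u_j|\ls\log(2+s_j)$, and the set $\{s_j>M\}$ has area $O(\rho_\xi^2/M)$ in the chart. Split at $M=2+1/\Dc$ and use $|w|\ls\rho_\xi$. We obtain
\begin{equation}\label{dD}
\frac d{dt}\,\rho_\xi^{-4}\int\chi\,\mathsf d\ls\Kc\,\Dc\log(2+1/\Dc)+\rho_\xi^{-3}\sqrt\Dc\,\|q\|_{L^2(\Omega_1\cap\Omega_2)} .
\end{equation}

\textbf{Step 3: the pressure.} Fix $t$ with $\Kc(t)<\infty$, and let $\sqrt\Dc<\delta\ls1$. We claim that in every chart
\begin{equation}\label{q}
\|(P_2-P_1)_+\|_{L^2(\Omega_1)}\ls\Kc\,\delta\rho_\xi^3 .
\end{equation}
In this step quantities without an index refer to solution 1. Put $q_+=(\tilde\Pf-\Pf)_+$ and $\omega=\tilde U-U$. Kato's inequality gives
\[
-\Delta q_+\le2\big(|\tilde U'|^2-|U'|^2\big)1_{q_+>0}.
\]
Let $\Lambda$ be a smooth function of $s$ with values in $[0,1]$, equal to $1$ for $s\le1$ and to $0$ for $s\ge2$. Points with $s\le2$ are centers of charts. By \eqref{loc} and interior estimates, $\omega$ is defined there, with $|\omega|\ls\delta\rho$ and $|R\omega'|\ls\delta$. Where $1\le s\le2$ we have $|R|\rho\approx|y|$ and $|y||\nabla\Lambda|+y^2|\Delta\Lambda|\ls1$. Therefore
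\[
\Delta(\Lambda|\omega|^2)=4\Lambda|\omega'|^2+O\big(\delta^21_{s\ge1}|R|^{-2}\big).
\]
Also $|\tilde U'|^2-|U'|^2\le\delta|U'|^2+(1+\delta^{-1})|\omega'|^2$. So $\Xi=q_++(1+\delta^{-1})\Lambda|\omega|^2$ satisfies
\[
-\Delta\Xi\ls\delta|U'|^2+\delta1_{s\ge1}|R|^{-2}+f,\qquad f=1_{\{s\ge1,\ q_+>0\}}\big(|U'|+|\tilde U'|\big)|\omega'| .
\]

We check that $\Xi\le C(1+|y|^{1/2})$. For $g=0$ this holds because both pressures are bounded. For $g>0$, $\omega$ and $a$ are bounded, and \eqref{lam} gives $|P_1(z_1)^{1/2}-P_2(z_2)^{1/2}|\le C$. Thus $|q|\le C\rho_\xi$ in each chart by \eqref{loc}, and $\rho^2\le C(1+|y|)$.

The nonzero holomorphic function $R\vv$ is continuous up to $\Rb$, so $\gamma>0$ a.e.\ on $\Rb$. At such points $\Xi$ extends continuously, with value $\tilde\Pf$. The Phragm\'en--Lindel\"of principle and Lemma \ref{green}(3) now give
\begin{equation}\label{maxp}
q_+\ls\Kc\,\delta\,\Pf+K[\tilde\Pf]+G[f].
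\end{equation}

To bound the last two terms, partition $\{\gamma>0\}\cap\Rb$ into the maximal dyadic intervals $I$ with $|I|\le\inf_I\gamma^2$. Let
\[
S_I=I\times(-3|I|,0),\qquad S_I'=I\times(-|I|/2,-|I|/4),
\]
and let $S_I^*$ be the $|I|$-neighborhood of $S_I$ in $P_-$. By \eqref{grad}, $0.9|I|\le\gamma^2\le2.1|I|$ on $S^*_I$. So the boxes $S_I$ cover $\{s\ge1\}$, and $S_I'\subset\{s\ge1\}$. The midpoint of the bottom of $S_I$ is the center of a chart, whose scale we call $\rho_I$. In this chart $\Psi(S_I)\subset\Db^3$ and $|R|\approx|I|/\rho_I$. We claim that
\begin{equation}\label{box}
\Big(\frac1{|I|}\int_I\tilde\Pf^2\Big)^{1/2}+|I|\Big(\frac1{|I|^2}\iint_{S_I}|yf|^{3/2}\Big)^{2/3}\ls\delta\rho_I^2 .
\end{equation}
For the first term, apply the divergence theorem outside $\Omega_1$. With arclength on the left,
\[
\int_{\pa\Omega_1}\chi P_2^2\ls\int_{\Omega_2\setminus\Omega_1}|\nabla(\chi P_2^2)|\ls\delta^2\rho_I^5 .
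\]
For the second, note that $|\nabla\tilde\Pf|\ls A$ in the chart. So where $q_+>0$, the function $\omega$ is holomorphic on a disc of radius comparable to $|y|$. Interior estimates give
\[
\iint_{S_I\cap\{q_+>0\}}|y\omega'|^2\ls\delta^2\rho_I^2|I|^2 .
\]
On this set $s_2\circ\Phi\ls s$, so Lemma \ref{chart} gives $|U'|+|\tilde U'|\ls\rho_I|I|^{-1}\log(2+|I|/|y|)$. H\"older's inequality completes the proof of \eqref{box}.

Let $\phi_I=K[1_I\tilde\Pf]+G[1_{S_I}f]$. If $\zeta\notin S_I^*$, the kernels $K(\zeta,\alpha)$ for $\alpha\in I$ and $G(\zeta,\eta)/|\im\eta|$ for $\eta\in S_I$ are all comparable. So \eqref{box} gives
\[
\phi_I\ls\delta\,G[1_{S_I'}|R|^{-2}]\quad\text{outside }S_I^* .
\]
By Lemma \ref{green}(3), these contributions sum to $O(\Kc\delta\Pf)$. On $S_I^*$ use $G(\zeta,\eta)\ls|\im\eta|/|\zeta-\eta|$ and Young's inequality. This gives $\|\phi_I\|_{L^2(S_I^*)}\ls\delta\rho_I^2|I|$. If $S_I^*$ meets $V_{11}(\xi_1)$, then $\rho_I\approx\rho_\xi$ and $|I|\approx\ell(\xi_1)$ by Lemma \ref{chart}. So there are only $O(1)$ such $I$, and \eqref{maxp} proves \eqref{q}.

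\textbf{Step 4: conclusion.} Step 3 also applies with the two solutions exchanged. Hence \eqref{dD} gives
\[
\Dc(t)\ls\int_0^t\Kc\,\Dc\log(2+1/\Dc)\,dt',
\]
and $\Dc\equiv0$ by Osgood's lemma. So $P_1=P_2$ and $u_1=u_2$ in every $\Db^4_\xi$. Then $z_1=z_2$, since both solve the same ODE. Thus $\Phi$ is defined on all of $P_-$, and by symmetry it is an automorphism. It sends $\xi_1$ to $\xi_2$. There are markers tending to infinity, and by \eqref{growth} their paths do too. So $\Phi=p(t)\zeta+x_0(t)$.

For flat solutions, $R_j\to1$ forces $p=1$, and $\pa_t\Psi_j\to0$ forces $x_0=0$.
\end{proof}

\subsection{Proof of Theorem \ref{flat}}

Consider a flat solution. Here $C$ depends on $g$, $T$ and its $\Hb^2_1$ bounds. By Lemma \ref{kin},
\[
A+|R|+Y+|b|+|\kappa|+|y||\nabla^2\beta|+|y|^{1/2}(|R'|+|U'|)\le C,\qquad |\nabla b|\le C(1+|F|).
\]
We first show that the solution is controlled.

\textbf{Step 1: $\Gc$ is bounded.} Let $\sigma=1+|R||y|^{-1/2}$. Then $|\pa b|+|y||F'|\le C\sigma$. So for $M\ge1$ the number
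\[
S=1+\sup_{\zeta,t}\frac{|y||F'|}{1+\sigma/M}
\]
is finite. Fix $\zeta$ and $t$, and put $S_\zeta=S(1+\sigma(\zeta)/M)$. For all $\eta\in P_-$,
\[
|R(\zeta)||U''(\eta)|\le CS_\zeta\,|\eta-\bar\zeta|^{1/2}|\im\eta|^{-3/2}.
\]
Indeed, if $|R(\eta)-R(\zeta)|\le\frac12|R(\zeta)|$, this follows from $RU''=F'-R'U'$ and the definition of $S$. Otherwise $|R(\zeta)|\le C|\eta-\zeta|^{1/2}$, and we use $|U''(\eta)|\le C|\im\eta|^{-3/2}$. Integrating twice, for $\alpha\in\Rb$,
\[
|R(\zeta)|\,\big|U(\alpha)-U(\zeta)-U'(\zeta)(\alpha-\zeta)\big|\le CS_\zeta|\alpha-\zeta|\log\frac{2|\alpha-\zeta|}{|y|}.
\]
This Taylor remainder divided by $(\alpha-\zeta)^2$ is $\vv'(\zeta)$. Hence
\begin{equation}\label{WS}
|y|^{1/2}W\le CS_\zeta .
\end{equation}
Differentiating \eqref{Q} gives $|\pa Q|\ls(|R'|+|R|/|y|)\sqrt AW$. So by \eqref{evo},
\[
|y||D_tF'|\le C\sigma S_\zeta,\qquad |D_tR'-\bar RF'|\le C|R|/|y| .
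\]

Suppose $\sigma(\zeta,t)\ge2$. Follow the path through $(\zeta,t)$, forward or backward, for a time $\tau/\sigma$ with $\tau$ small. Along it $R$ and $y$ change by a relative amount at most $C\tau$, and $F'$ changes by at most $C\tau S_\zeta/|y|$. Integrate the equation for $R'$ and use $|R'|\le C|y|^{-1/2}$. This yields
\[
|y||F'|\le C/\tau+C\tau S_\zeta .
\]
The same bound is trivial if $\sigma\le2$. For small $\tau$ we conclude that $S\le C$, independently of $M$. Letting $M\to\infty$ in \eqref{WS} bounds $\Gc$.

\textbf{Step 2: $\Hc\in L^1(0,T)$.} We use a virial identity. By Plancherel $X(r)^2\le C/r$, and $X(r)$ is nonincreasing. The quantity $\mathcal V=\re\int_{y=-r}i\ov{U'}R'\,dx$ is bounded, and
\[
\frac{d\mathcal V}{dt}=\re\int_{y=-r}\big(D_t+\re b_x-\beta\pa_y\big)\big(i\ov{U'}R'\big)\,dx .
\]
Insert \eqref{evo} and $\pa^2\beta=\pa_x\pa\beta-\im m$. The leading term is the integral in \eqref{id3}. The other terms are bounded as follows.
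\begin{itemize}
\item By \eqref{pt}, $\int(|\nabla b|+|\mu|)|U'||R'|\le C(1+X(r))$.
\item By Cauchy's estimates, $\int|\beta||\pa_y(\ov{U'}R')|\le C$.
\item By \eqref{Qest}, $\int|R'||Q/R|\ls Y\|W\|_{L^2(y=-r)}\le C(1+X(r/4))$.
\item By the trace theorem and Lemmas \ref{hardy} and \ref{kin},
\[
\Big|\int\mu\,\pa_x\pa\beta\Big|\ls\|\nabla\mu\|_{L^2(y<-r)}\|\nabla^2\beta\|_{L^2}\le C(1+X(r)).
\]
\end{itemize}
Integrate in time and use \eqref{id3}. The function $f(r)=\int_0^TX(r)^2dt$ then satisfies
\[
(r^3f)'\le Cr^2\big(1+f(r/4)^{1/2}\big).
\]
For $\delta>0$ the number $S'=\sup_rf(r)/(1+\delta/r)$ is finite. Integrating the last inequality from $0$ gives $S'\le C(1+\sqrt{S'})$. Let $\delta\to0$ to get $\int_0^TX^2dt\le C$. By Lemma \ref{hardy}, $\Hc\ls X^2+Y^2$ is integrable.

\textbf{Step 3: $\Hc$ is bounded.} Suppose that $\Hc(t_1)>C_0M^2$ for some $t_1\in[0,T]$, the value $\infty$ being allowed. Let $t\in[0,T]$ with $|t-t_1|\le c_0/M$. If $\Hc(t)\le M^2$, start the solution of Theorem \ref{main}(1) at time $t$, reversing time if necessary. It reaches $t_1$ with energy at most $C_0M^2$. By Proposition \ref{uniq} it is the given solution up to reparametrization, which is a contradiction. So $\Hc(t)>M^2$ for all such $t$, and
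\[
\int_0^T\Hc\,dt\ge\min(c_0M,\,TM^2).
\]
By Step 2 this bounds $M$, so $\Hc$ is bounded. The remaining assertions follow from Theorem \ref{main}. \qed

\end{document}
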